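\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.05in]{geometry}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tv}{\pitchfork}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rot}{\mathrm{rot}}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Integral Poincar\'e duality for pattern-equivariant homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For tilings with rotational symmetry, Poincar\'e duality for pattern-equivariant homology has been available only after inverting the orders of the symmetries or, in a modified form, in the plane. We prove two duality theorems valid in every dimension and over every coefficient group. Pattern-equivariant cohomology is dual to the homology of the chains transverse to the fixed sets of local symmetries. The unmodified homology is dual to a representation-graded equivariant cohomology of the Euclidean hull, and up to dimension three to its integral Borel cohomology. We show that Walton's planar modification works in dimension three and fails from dimension four. Finally, we determine when his original duality forces a symmetry of prime order $p$ to have invertible order: it does so exactly when $p=2$ or the dimension is two. In particular, there is a repetitive aperiodic tiling of $\R^3$, with fivefold axes in its hull, for which that duality holds over $\Z$.
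\end{abstract}
\maketitle

\section*{Introduction}

An aperiodic tiling $\mf T$ of $\R^d$ may have no symmetries at all, and its topological invariants are usually taken from its hull, the space of tilings locally indistinguishable from it. The \v Cech cohomology of the hull can be computed on $\mf T$ itself, from the \emph{pattern-equivariant} (PE) cochains, whose value at a cell is decided by a bounded patch around that cell \cite{Kel03,KP06,Sad07}. Walton \cite{Wal17a} introduced the corresponding homology theory. He proved that, for tilings of finite local complexity (FLC) with patches compared by translations, PE cohomology and PE homology are Poincar\'e dual \cite[Theorem 2.2]{Wal17a}.

Comparing patches by rigid motions instead gives the \emph{ePE} groups $H^\bullet(\mf T^0)$ and $H_\bullet(\mf T^0)$. The former compute the \v Cech cohomology of $\Omega^0=\Omega^\rot/\SO(d)$, where $\Omega^\rot$ is the Euclidean hull. Duality now fails over $\Z$, even for the Penrose tilings, and two substitutes are known. It holds if the orders of the local symmetry groups are invertible in the coefficient ring \cite[Theorem 3.3]{Wal17a}. For $d=2$ it holds over $\Z$ for the modified homology $H^\dagger_\bullet$, in which the coefficient at a centre of $n$-fold symmetry must be a multiple of $n$ \cite[Theorem 3.7]{Wal17a}. Higher dimensions are left open in \cite[\S3.3]{Wal17a}, and the integral results of the sequel \cite{Wal17b} are planar. Hunton and Walton \cite{HW21} study rotational hulls in all dimensions, including their Borel constructions, but we know of no integral duality theorem for ePE homology with $d\ge3$.

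Our first result removes the restrictions on both the dimension and the coefficients. Write $H^\tv_\bullet$ for the homology of the PE chains which, together with their boundaries, are in general position with respect to the fixed sets of local symmetries. Nothing is required of a chain away from those sets. The word `coloured' below is a normalisation, achieved for any polytopal tiling by one barycentric subdivision.

{\bf Theorem \ref{thm: transverse}}
{\sl For any coloured tiling $\mf T$ of Euclidean, hyperbolic or spherical $d$-space, any group $E$ of isometries and any Abelian group $A$, we have $H^\bullet(\mf T^E;A)\cong H^\tv_{d-\bullet}(\mf T^E_\Delta;A)$.}

No finiteness of local complexity is assumed. For translations every PE chain is transverse, and we recover the main theorem of \cite{Wal17a}. The same method shows that $H^\dagger_\bullet$ restores duality for all tilings precisely when $d\le3$ (Theorem \ref{thm: dagger} and Example \ref{ex: Kummer}).

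One may equally leave the homology alone and ask what it is dual to. It is not an invariant of $\Omega^0$ \cite[Example 3.4]{Wal17a}. We show that it is an invariant of the $\SO(d)$-space $\Omega^\rot$, and identify it. Let $V$ be the standard representation of $\SO(d)$.

{\bf Theorems \ref{thm: Bredon} and \ref{thm: Borel}}
{\sl For a coloured tiling of $\R^d$ with FLC up to rigid motion, and any Abelian group $A$, ePE homology is given by Bredon cohomology:
\[
H_k(\mf T^0;A)\cong\check H^{V-k}_{\SO(d)}(\Omega^\rot;\underline A).
\]
For $j\le3$, the group $H_{d-j}(\mf T^0;\Z)$ is the degree $j$ integral Borel cohomology of $\Omega^\rot$.}

It remains to ask whether the divisibility hypothesis of \cite[Theorem 3.3]{Wal17a} is necessary for its conclusion. The answer depends on the prime.

{\bf Theorem \ref{thm: necessity}}
{\sl Suppose that the duality map $H^\bullet(\mf T^0;R)\to H_{d-\bullet}(\mf T^0;R)$ is an isomorphism and that some tiling of the hull has a rotational symmetry of prime order $p$. Then $p$ is invertible in $R$ if $p=2$, if $d=2$ or if $\mf T$ is periodic. For every odd $p$ and every $d\ge3$ there is a counterexample with $R=\Z$.}

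For $p=5$ our counterexamples are repetitive and aperiodic. For other odd primes we do not claim repetitivity.

Several of the ideas used are borrowed. The transversality condition is that of intersection homology with zero perversity, and Theorem \ref{thm: transverse} is a pattern-equivariant counterpart of Goresky and MacPherson's identification of that theory with the cohomology of a normal pseudomanifold \cite{GM80}. Computing representation-graded cohomology with dual cells follows Costenoble and Waner's treatment of equivariant Poincar\'e duality \cite{CW16}. In Section \ref{sec: necessity} we use Whitney's combinatorial Stiefel--Whitney cycles \cite{HT72} and a variant of the paperfolding sequence \cite{DK70}.

\subsection*{Organisation of Paper} Section \ref{sec: tilings} fixes notation. In Section \ref{sec: transverse} we reduce duality to a calculation at a single dual cell, and carry it out for transverse chains and for $H^\dagger_\bullet$. Section \ref{sec: hull} relates ePE homology to the hull. Section \ref{sec: necessity} concerns the divisibility hypothesis.

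\section{Tilings and Pattern-Equivariance}\label{sec: tilings}

\subsection{Patches and Isotropy}

Let $X$ be $\R^d$, hyperbolic $d$-space or the round sphere $S^d$, with an orientation. Let $E$ be a group of isometries of $X$, and let $\varepsilon(g)=\pm1$ record whether $g\in E$ preserves orientation. A \emph{tiling} $\mf T$ is a locally finite regular CW decomposition of $X$ into compact convex polytopes, with a labelling of its cells. Its $d$-cells are \emph{tiles}, and $c\preceq c'$ means that $c$ is a face of $c'$.

Let $P_0(c)$ be the patch of tiles containing the cell $c$, and $P_{i+1}(c)$ the patch of tiles meeting $P_i(c)$. An \emph{$i$-equivalence at $c$} is an element $g\in E$ such that $gc$ is a cell and $g$ carries $P_i(c)$ to $P_i(gc)$, respecting cells and labels. Those with $gc=c$ form a finite group $\Gamma^i_c$, which decreases with $i$. If $c\preceq c'$ then $P_i(c')\subseteq P_i(c)\subseteq P_{i+1}(c')$. Hence an $i$-equivalence at $c$ is an $i$-equivalence at $c'$, and an $(i+1)$-equivalence at $c'$ is an $i$-equivalence at $c$.

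We always assume \emph{trivial cell isotropy}: for all large $i$, every $\Gamma^i_c$ fixes $c$ pointwise. Only such $i$ will be considered. For $c\preceq c'$ we then have
\begin{equation}\label{eq: interleave}
\Gamma^{i+1}_{c'}\ \le\ \Stab_{\Gamma^i_c}(c')\ \le\ \Gamma^i_{c'}.
\end{equation}
Call $\mf T$ \emph{coloured} if it is a geodesic triangulation in which the vertices of each simplex have distinct labels. Coloured tilings have trivial cell isotropy. The barycentric subdivision $\mf T_\Delta$ of any tiling is coloured, once each barycentre is labelled with the label and dimension of its cell. The patches of $\mf T$ and of $\mf T_\Delta$ determine one another with a bounded change in size.

\subsection{PE Chains and Cochains}

Chains may be infinite, and coefficients lie in an Abelian group $A$, which is $\Z$ if omitted.

\begin{definition}
A cochain $\psi$ is \emph{$i$-equivariant} if $\psi(gc)=\psi(c)$ for all oriented cells $c$ and $i$-equivalences $g$ at $c$. A chain $\sigma$ is \emph{$i$-equivariant} if $\sigma(gc)=\varepsilon(g)\sigma(c)$ for all such $c$ and $g$. A (co)chain is \emph{PE} if it is $i$-equivariant for some $i$. The resulting complexes are $C^\bullet(\mf T^E;A)$ and $C_\bullet(\mf T^E;A)$.

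When $E$ preserves orientation, $C^\dagger_\bullet(\mf T^E)$ consists of the integral PE chains $\sigma$ for which there is an $i$ such that $|\Gamma^i_c|$ divides $\sigma(c)$ for all $c$.
\end{definition}

As in \cite{Wal17a}, we write $\mf T^1$ for $\mf T^E$ when $E$ is the group of translations of $\R^d$, and $\mf T^0$ when it is the group of rigid motions. The coronas used there and our patches are cofinal in each other, so the complexes agree. To see that $C^\dagger_\bullet$ is a subcomplex, collect the cofaces of $c$ into $\Gamma^i_c$-orbits. By \eqref{eq: interleave}, each orbit contributes a multiple of $|\Gamma^i_c|$ to $\partial\sigma(c)$.

We shall repeatedly use the following observation. An $i$-equivariant family of chains attached to the $p$-cells amounts to a choice, for one representative $c$ of each $i$-equivalence class, of a chain equivariant under $\Gamma^i_c$. Complexes of PE families are therefore direct limits of products, and both operations commute with homology.

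\begin{lemma}[cf.\ {\cite[Lemma 3.2]{Wal17a}}]\label{lem: subdivision}
If $E$ preserves orientation, barycentric subdivision induces isomorphisms on $H_\bullet$, $H^\dagger_\bullet$ and $H^\bullet$.
\end{lemma}

\begin{proof}
Filter by the skeleta of $\mf T$. For $\mf T_\Delta$, the $p$th graded piece consists of PE families of relative chains of the subdivided $p$-cells $(c,\partial c)$, with coefficients in $A$ or in $|\Gamma^i_c|\Z$. The group $\Gamma^i_c$ acts trivially on these relative complexes, and their homology consists of the multiples of the subdivided cell. Thus subdivision is a quasi-isomorphism on graded pieces. The argument for cochains is the same.
\end{proof}

\subsection{Flags and Dual Cells}

Let $\mf T$ be coloured. The $k$-simplices of $\mf T_\Delta$ are the \emph{flags} $[c_0\prec\dots\prec c_k]$, oriented by their order. A chain of $\mf T_\Delta$ is PE exactly when, for some $i$, its coefficient on each flag is equivariant under the $i$-equivalences at $c_0$. We then call it $i$-equivariant. It lies in $C^\dagger_\bullet$ exactly when, for some $i$, these coefficients are also divisible by $|\Gamma^i_{c_k}|$.

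Let $N_c$ be the normal space to a simplex $c$, of dimension $n=d-\dim c$. The link $L_c$ is a coloured tiling of the unit sphere $S(N_c)$. The group $\Gamma^i_c$ acts faithfully and orthogonally on $N_c$, with determinant $\varepsilon$, and preserves $L_c$. The \emph{dual cell} $\hat c$, the union of the flags beginning with $c$, is the cone on the barycentric subdivision of $L_c$. For oriented $c$ we orient $\hat c$ complementarily and regard it as an $n$-chain. The classical duality map
\[
D\colon C^p(\mf T^E;A)\to C_{d-p}(\mf T^E_\Delta;A),\qquad D\psi=\sum_c\psi(c)\,\hat c,
\]
satisfies $\partial D=\pm D\delta$, with a sign depending only on the degree. Combined with Lemma \ref{lem: subdivision}, it induces the duality isomorphisms of \cite{Wal17a}.

\section{Transverse Chains and Poincar\'e Duality}\label{sec: transverse}

Throughout this section $\mf T$ is coloured.

\subsection{Transverse Chains}

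For a finite group $\Gamma$ of isometries with a fixed point, let $m(\Gamma)$ be the codimension of its fixed set. A group of local symmetries fixes an initial face of a flag, and we ask that this face be no larger than general position predicts.

\begin{definition}
A flag $[c_0\prec\dots\prec c_k]$ is \emph{$i$-allowable} if $m(\Gamma^i_{c_j})\le k-j$ for $0\le j\le k$. A PE chain $\sigma$ of $\mf T_\Delta$ is \emph{transverse} if, for some $i$, both $\sigma$ and $\partial\sigma$ are supported on $i$-allowable flags. The transverse chains form a complex $C^\tv_\bullet(\mf T^E_\Delta;A)$, with homology $H^\tv_\bullet(\mf T^E_\Delta;A)$.
\end{definition}

Allowability persists as $i$ grows. It also persists when the \emph{first} entry of a flag is deleted. A $k$-flag of a $k$-dimensional dual cell has $\dim c_j=d-k+j$, so it is allowable. Hence $D$ takes values in $C^\tv_\bullet$. It also takes values in $C^\dagger_\bullet$, because such a flag ends in a tile.

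\begin{theorem}\label{thm: transverse}
For all $X$, $E$ and $A$, and every coloured tiling $\mf T$, the map $D$ induces an isomorphism $H^\bullet(\mf T^E;A)\cong H^\tv_{d-\bullet}(\mf T^E_\Delta;A)$.
\end{theorem}

If $\mf T$ is a Euclidean tiling with FLC up to rigid motion, the left-hand side for rigid motions is $\check H^\bullet(\Omega^0;A)$; see \cite[Theorem 3.1]{Wal17a}. Spherical tilings are needed in the proof even for Euclidean $\mf T$.

\subsection{Reduction to a Dual Cell}

The complex $C_\bullet(\hat c,\partial\hat c;A)$ is spanned by the flags beginning with $c$. Its differential $\bar\partial$ omits the term which deletes $c$. For $\Gamma=\Gamma^i_c$ we define three subcomplexes:
\begin{itemize}
\item $M(c,i)$ consists of the chains $x$ with $gx=\varepsilon(g)x$ for all $g\in\Gamma$;
\item $M^\dagger(c,i)$, defined when $A=\Z$ and $E$ preserves orientation, consists of the $x\in M(c,i)$ whose coefficient on each flag is divisible by the order of its stabiliser in $\Gamma$;
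\item $M^\tv(c,i)$ consists of the $x\in M(c,i)$ such that every flag $[c_0\prec\dots\prec c_k]$ occurring in $x$ or $\bar\partial x$ has $m(\Stab_\Gamma(c_j))\le k-j$ for all $j$.
\end{itemize}
Each increases with $i$. In each, the cycles of top degree $d-\dim c$ are exactly the multiples of $\hat c$.

\begin{lemma}\label{lem: local}
Let $C^*_\bullet$ be one of the complexes $C_\bullet$, $C^\dagger_\bullet$, $C^\tv_\bullet$ of $\mf T^E_\Delta$, and let $M^*$ be the corresponding local complex. Let $F_p\subseteq C^*_\bullet$ be the subcomplex supported on flags with $\dim c_0\ge p$. Then
\[
F_p/F_{p+1}\ \cong\ \varinjlim_i\ \prod_c M^*(c,i),
\]
where $c$ runs over representatives of the $i$-equivalence classes of $p$-simplices. If, for all large $i$, every $M^*(c,i)$ has homology only in degree $d-\dim c$, then $D$ is a quasi-isomorphism to $C^*_\bullet$.
\end{lemma}

\begin{proof}
For $\sigma\in F_p$ and a $p$-simplex $c$, let $\sigma_c$ be the part of $\sigma$ on flags beginning with $c$. Then $(\partial\sigma)_c=\bar\partial\sigma_c$, and all $\sigma_c$ vanish exactly when $\sigma\in F_{p+1}$. If $\sigma$ satisfies the conditions defining $C^*_\bullet$ at level $i$, the second inclusion of \eqref{eq: interleave} gives $\sigma_c\in M^*(c,i)$.

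Conversely, take an $i$-equivariant family $x_c\in M^*(c,i)$ and put $\sigma=\sum_cx_c$, a PE chain. By the first inclusion of \eqref{eq: interleave}, $\sigma$ satisfies the required divisibility or allowability at level $i+1$. In the transverse case we must also check $\partial\sigma$. It is the sum of the $\bar\partial x_c$ and of the chains obtained from the $x_c$ by deleting first entries, and all of these are $(i+1)$-allowable. This proves the isomorphism.

Under the last hypothesis, the homology of $F_p/F_{p+1}$ consists of the PE families $(a_c\hat c)_c$. These are precisely the images of the PE $p$-cochains. Filtering cochains by degree, $D$ is therefore a quasi-isomorphism on every graded piece, and the filtrations are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transverse}]
We use induction on $d$, for all $X$ and $E$ at once. For $d=0$ the map $D$ is an isomorphism of complexes. Let $d\ge1$, fix $c$ and $i$, and put $\Gamma=\Gamma^i_c$, $n=d-\dim c$ and $\mu=m(\Gamma)$. By Lemma \ref{lem: local} it suffices to show that $M^\tv=M^\tv(c,i)$ has no homology below degree $n$. If $\Gamma$ is trivial then $M^\tv=C_\bullet(\hat c,\partial\hat c;A)$ and this is clear. So suppose that $1\le\mu\le n$.

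Regard $L_c$ as a tiling of $S^{n-1}$ with isometry group $\Gamma$, and let $T_\bullet$ be its transverse complex. All elements of $\Gamma$ are equivalences of this tiling at every level, and stabilisers fix simplices pointwise. Its PE cochains are thus the cellular cochains of $S^{n-1}/\Gamma$, and by induction
\begin{equation}\label{eq: link}
H_{k-1}(T_\bullet)\cong H^{n-k}(S^{n-1}/\Gamma;A).
\end{equation}

Consider the conditions that $M^\tv$ imposes on a flag $[c\prec c_1\prec\dots\prec c_k]$. The condition for $j=0$ says that $k\ge\mu$. For $j\ge1$, the fixed set of $\Stab_\Gamma(c_j)$ has the same codimension in $X$ as in $S^{n-1}$. So the remaining conditions say that $[c_1\prec\dots\prec c_k]$ is allowable for $L_c$. Deleting $c$ therefore identifies $M^\tv_k$ with
\[
0\quad(k<\mu),\qquad \ker\big(\partial\colon T_{\mu-1}\to T_{\mu-2}\big)\quad(k=\mu),\qquad T_{k-1}\quad(k>\mu),
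\]
compatibly with differentials up to sign. When $k=\mu=1$ we must also check that every element of $T_0$ has coefficient sum zero. In that case $\Gamma$ is generated by a reflection $g$, and elements of $T_0$ are sums of chains $a(v-gv)$, so this holds. Hence $H_k(M^\tv)$ vanishes for $k<\mu$ and is given by \eqref{eq: link} for $\mu\le k\le n$.

Write $N_c=\R^{n-\mu}\oplus W$, where the first summand is the fixed subspace of $\Gamma$. Then $S^{n-1}/\Gamma$ is the $(n-\mu)$-fold suspension of $S(W)/\Gamma$. The latter is path connected, being a single point if $\mu=1$. So $H^j(S^{n-1}/\Gamma;A)=0$ for $1\le j\le n-\mu$, that is, $H_k(M^\tv)=0$ for $\mu\le k<n$.
\end{proof}

\begin{remark}\label{rem: Zeeman}
For the full complex, Lemma \ref{lem: local} gives a spectral sequence
\[
E_1^{p,q}=\varinjlim_i\prod_{\dim c=p}H_{d-p-q}(M(c,i))\ \Longrightarrow\ H_{d-p-q}(\mf T^E_\Delta;A),
\]
whose row $q=0$ is the PE cochain complex. A spectral sequence of this kind, analogous to Zeeman's \cite{Zee63}, is anticipated in \cite[\S3.3]{Wal17a}. If the orders $|\Gamma^i_c|$ act invertibly on $A$ for large $i$, averaging shows that the other rows vanish. This recovers \cite[Theorem 3.3]{Wal17a} for coloured tilings.
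\end{remark}

\subsection{The Range of the Divisibility Modification}

\begin{theorem}\label{thm: dagger}
Let $E$ preserve orientation. Suppose that, for all large $i$ and all $c$ with $\Gamma^i_c$ non-trivial, $S(N_c)/\Gamma^i_c$ has the integral homology of $S(N_c)$. Then $D$ induces an isomorphism $H^\bullet(\mf T^E)\cong H^\dagger_{d-\bullet}(\mf T^E)$. The hypothesis holds if all $m(\Gamma^i_c)\le3$ for large $i$, and so for every tiling with $d\le3$.
\end{theorem}

\begin{proof}
Let $\Gamma=\Gamma^i_c$. The map $s\mapsto\sum_{g\in\Gamma}gs$ identifies the chain complex of $(\hat c/\Gamma,\partial\hat c/\Gamma)$ with $M^\dagger(c,i)$. Hence
\begin{equation}\label{eq: dagger}
H_k(M^\dagger(c,i))\cong\tilde H_{k-1}(S(N_c)/\Gamma),
\end{equation}
and Lemmas \ref{lem: local} and \ref{lem: subdivision} apply. For the last statement, the quotient of $S^1$ or $S^2$ by a finite rotation group is a sphere of the same dimension, and $S(N_c)/\Gamma$ is an iterated suspension of such a quotient.
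\end{proof}

\begin{exmp}\label{ex: Kummer}
For every $d\ge4$ there is a periodic tiling for which $H^{d-1}(\mf T^0)$ and $H^\dagger_1(\mf T^0)$ are not even abstractly isomorphic. Let $\Lambda=\Z^4\rtimes\{\pm1\}$. Subdivide the unit cube tiling of $\R^4$ barycentrically and label each simplex by its $\Lambda$-orbit. The equivalences are then exactly the elements of $\Lambda$. With $Z=\R^4/\Lambda$ we have $H^\bullet(\mf T^0)=H^\bullet(Z)$ and, summing over $\Lambda$ as in the proof above, $H^\dagger_\bullet(\mf T^0)=H_\bullet(Z)$.

Since $\Lambda$ is generated by elements with fixed points, $Z$ is simply connected \cite{Arm68}. By transfer, its second and third Betti numbers are $6$ and $0$. There are sixteen classes of vertices with non-trivial isotropy, each with $S(N_c)/\Gamma=\R P^3$. Lemma \ref{lem: local} and \eqref{eq: dagger} then give an exact sequence
\[
H_2(Z)\to(\Z/2)^{16}\to H^3(Z).
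\]
If $H^3(Z)$ vanished then $H_2(Z)$ would be free of rank $6$, and could not map onto $(\Z/2)^{16}$. So $H^3(Z)$ is finite and non-zero, whereas $H_1(Z)=0$. For $d>4$ use $\Lambda\times\Z^{d-4}$. The quotient is the product of $Z$ with a torus, which has torsion in $H^{d-1}$ and none in $H_1$.
\end{exmp}

\section{PE Homology and the Hull}\label{sec: hull}

Let $G\le\SO(d)$ be closed and connected, let $E=\R^d\rtimes G$, and let $V=\R^d$ be the standard representation. In this section $\mf T$ is a coloured tiling of $\R^d$ with finitely many $i$-equivalence classes of cells for each $i$. The closure $\Omega$ of its $E$-orbit is a compact $G$-space. It is $\Omega^\rot$ for $G=\SO(d)$, and the translational hull for trivial $G$. We regard each $\Gamma^i_c$ as a subgroup of $G$ by taking linear parts $g\mapsto\bar g$.

\subsection{Equivariant Cohomology}

Bredon cohomology with constant coefficients $A$ extends to a theory $H^\alpha_G(-;\underline A)$ graded on virtual representations $\alpha$; see \cite{LMM81} and \cite[Chapters IX, X and XIII]{May96}. For each fixed $\alpha$, the groups $H^{\alpha+n}_G$, $n\in\Z$, form an additive cohomology theory on $G$-CW pairs. We need three properties, for closed subgroups $\Gamma\le G$. They are natural and compatible with restriction to subgroups.
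\begin{enumerate}
\item[(B1)] $H^\alpha_G(G\times_\Gamma Z)\cong H^\alpha_\Gamma(Z)$ for a $\Gamma$-CW complex or pair $Z$.
\item[(B2)] $\tilde H^{\alpha+W}_\Gamma(S^W\wedge Z)\cong\tilde H^\alpha_\Gamma(Z)$, where $S^W$ is the one-point compactification of a representation $W$ of $\Gamma$.
\item[(B3)] $H^n_\Gamma(Z)\cong H^n(Z/\Gamma;A)$ for integers $n$.
\end{enumerate}
For a compact $G$-space $Y$, the \v Cech group $\check H^\alpha_G(Y;\underline A)$ is the direct limit of $H^\alpha_G(P;\underline A)$ over homotopy classes of $G$-maps from $Y$ to finite $G$-CW complexes $P$. If $Y$ is an inverse limit of finite $G$-CW complexes, it is the direct limit of their cohomologies. This is the usual continuity property, which holds because each $P$ is an equivariant absolute neighbourhood retract.

\subsection{Approximants}

We adapt the approximants of \cite{BDHS10} to dual cells. Let $Y_i$ be the quotient of $G\times\R^d$ by the identifications
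\begin{equation}\label{eq: glue}
(h,x)\sim(h\bar g^{-1},gx),\qquad x\in\hat c,\quad g\text{ an $i$-equivalence at }c,
\end{equation}
with $G$ acting on the left of the first factor. An $i$-equivalence at $c$ is also one at each coface of $c$. So it suffices to impose \eqref{eq: glue} for $x$ interior to $\hat c$, and we obtain an equivalence relation.

Let $Y_i^p$ be the image of the product of $G$ with the dual $p$-skeleton. It is obtained from $Y_i^{p-1}$ by attaching one copy of $G\times_{\Gamma^i_c}\hat c$ for each class of $(d-p)$-simplices $c$. Thus $Y_i$ is a finite $G$-CW complex, with cells given by flags, and
\begin{equation}\label{eq: wedge}
Y_i^p/Y_i^{p-1}\cong\bigvee_c G_+\wedge_{\Gamma^i_c}S^{N_c}.
\end{equation}

The class of $(h,x)$, with $x$ interior to $\hat c$, records exactly the patch $h(P_i(c)-x)$ with its central simplex. Reading off this patch from a tiling gives a surjective $G$-map $\Omega\to Y_i$. It is continuous, since nearby tilings agree on a large ball up to a small element of $E$. These maps separate points and commute with the quotient maps $Y_{i+1}\to Y_i$. By compactness, $\Omega\cong\varprojlim Y_i$ as $G$-spaces.

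\subsection{Duality for the Unmodified Homology}

\begin{theorem}\label{thm: Bredon}
For every Abelian group $A$ and every $k$, we have
\[
H_k(\mf T^E;A)\cong\check H^{V-k}_G(\Omega;\underline A).
\]
\end{theorem}

\begin{proof}
Let $c$ be a $k$-simplex and $\Gamma=\Gamma^i_c$. As $\Gamma$ fixes $c$ pointwise, $V\cong\R^k\oplus N_c$ as representations of $\Gamma$. By (B1) and (B2),
\[
\tilde H^{V-l}_G(G_+\wedge_\Gamma S^{N_c})\cong\tilde H^{N_c+k-l}_\Gamma(S^{N_c})\cong H^{k-l}_\Gamma(\mathrm{pt}).
\]
By (B3) this is $A$ if $l=k$ and zero otherwise. Moreover, restriction from $\Gamma$ to the trivial group is an isomorphism on it. By \eqref{eq: wedge}, the spectral sequence of the filtration of $Y_i$ has a single non-zero row. So $H^{V-\bullet}_G(Y_i)$ is the homology of a complex $K_\bullet$, where
\[
K_k=H^{V-k}_G(Y_i^{d-k},Y_i^{d-k-1})
\]
is a sum of copies of $A$, one for each $i$-equivalence class of $k$-simplices.

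To identify $K_\bullet$, apply the same construction to $G\times\R^d$, filtered by dual skeleta. By (B1) it yields the cellular cochain complex of the dual cell decomposition of $\R^d$. By classical duality this is, up to signs depending on the degree, the complex of all infinite chains of $\mf T$. The projection $G\times\R^d\to Y_i$ thus gives a chain map from $K_\bullet$ to the infinite chains of $\mf T$.

The coefficient of a simplex $c$ in the image is obtained by pulling back along $G\times\hat c\to G\times_{\Gamma^i_c}\hat c$. This is restriction to the trivial group, so it is an isomorphism from the summand belonging to the class of $c$ onto $A$. Next, as $G$ is connected, the map $(h,x)\mapsto(h\bar g^{-1},gx)$ of \eqref{eq: glue} is $G$-homotopic to $(h,x)\mapsto(h,gx)$. Since $g$ preserves orientation, the chains in the image take equal values on $c$ and $gc$. Hence $K_\bullet$ is mapped isomorphically onto the complex of $i$-equivariant chains.

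Under these identifications, $Y_{i+1}\to Y_i$ induces the inclusion of $i$-equivariant chains in $(i+1)$-equivariant chains. Passing to the direct limit completes the proof.
\end{proof}

By (B3), $\check H^{d-k}_G(\Omega;\underline A)=\check H^{d-k}(\Omega/G;A)$. So ePE cohomology and ePE homology belong to a single theory, in the gradings $d-k$ and $V-k$.

In high homological degrees a more familiar theory suffices. Define the \emph{Borel cohomology} $\check H^\bullet_{\mathrm{Bor}}(\Omega)$ to be the integral \v Cech cohomology of $\Omega\times_GEG$. In any given degree $EG$ may be replaced by a highly connected compact free $G$-manifold, so this group is $\varinjlim H^\bullet(Y_i\times_GEG)$.

\begin{theorem}\label{thm: Borel}
We have $H_{d-j}(\mf T^E)\cong\check H^j_{\mathrm{Bor}}(\Omega)$ for $j\le3$. In particular, if $d\le3$ this determines all of the integral ePE homology.
\end{theorem}

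\begin{proof}
Each $\Gamma^i_c$ preserves the orientation of $N_c$. By \eqref{eq: wedge} and the Thom isomorphism, the filtration of $Y_i$ gives a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim c=d-p}H^q(\Gamma^i_c;\Z)\ \Longrightarrow\ H^{p+q}(Y_i\times_GEG),
\]
the sum being over equivalence classes. A Thom class restricts to a generator on the fibre. So the comparison with $G\times\R^d$ used above identifies the row $q=0$ with the complex of $i$-equivariant chains. The row $q=1$ vanishes because the groups are finite. If $p\le1$ then $\Gamma^i_c\le\SO(p)$ is trivial. Hence every non-zero term with $q>0$ has $p+q\ge4$, and $E_2^{j,0}\cong H^j(Y_i\times_GEG)$ for $j\le3$. Now take the direct limit.
\end{proof}

\begin{exmp}
For a periodic tiling with group of orientation-preserving symmetries $\Lambda$, the Borel construction of $\Omega^\rot$ is a classifying space for $\Lambda$. So $H_{d-j}(\mf T^0)\cong H^j(\Lambda;\Z)$ for $j\le3$. The group $\Z\oplus\Z/2\oplus\Z/4$ found for the square tiling in \cite[Example 3.4]{Wal17a} is thus $H^2(p4;\Z)$. Likewise, the calculation of \cite[Example 3.5]{Wal17a} gives $\check H^2_{\mathrm{Bor}}(\Omega^\rot)\cong\Z^2\oplus\Z/5$ for the Penrose tilings.
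\end{exmp}

\section{The Divisibility Hypothesis}\label{sec: necessity}

We now consider tilings of $\R^d$ with FLC up to rigid motion, and take $E$ to be the group of rigid motions. Say that a coloured tiling \emph{satisfies duality over} $R$ if
\[
D\colon C^\bullet(\mf T^0;R)\to C_{d-\bullet}(\mf T^0_\Delta;R)
\]
is a quasi-isomorphism. This is a statement about the natural map, rather than about abstract isomorphism of groups. By compactness, for large $i$ the primes dividing the orders $|\Gamma^i_c|$ are exactly the prime orders of rotational symmetries of tilings in the hull. By Remark \ref{rem: Zeeman}, duality holds if they are all invertible in $R$.

\begin{theorem}\label{thm: necessity}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\mf T$ satisfies duality over a unital ring $R$, and that some tiling of its hull has a rotational symmetry of prime order $p$. If $p=2$, if $d=2$, or if $\mf T$ is periodic, then $p$ is invertible in $R$.
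\item[(b)] For every odd $n\ge3$ and every $d\ge3$ there is an FLC tiling of $\R^d$ which satisfies duality over every coefficient group, although its hull contains a tiling with $n$-fold rotational symmetry. For $n=5$ it may be taken to be repetitive and aperiodic.
\end{enumerate}
\end{theorem}

Let $Q$ be the mapping cone of $D$ over $\Z$. By finite local complexity it is a bounded complex of torsion-free groups, and the cone over $A$ is $Q\otimes A$. A bounded acyclic complex of flat modules remains acyclic after any tensor product. So duality over $\Z$ implies duality over every $A$. Similarly, duality over $R$ implies duality over $R/pR$, and hence over $\F_p$ if $p$ is not invertible in $R$.

\subsection{Obstructions to Duality}

\begin{proof}[Proof of Theorem \ref{thm: necessity}(a)]
We show that $D$ is not surjective on homology over $\F_p$. Let $k<d$ be the dimension of the fixed set of the given rotation, and let $w$ be the sum of all $k$-flags of $\mf T_\Delta$. This chain is PE. If $d=2$ then $k=0$, so $w$ is a cycle.

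If $p=2$ then $w$ is again a cycle, because there is an even number of ways to insert one entry into a flag. Indeed, the number of non-empty proper faces of a simplex and the number of simplices strictly between two incident ones both have the form $2^r-2$. The number of proper cofaces of a simplex is congruent modulo $2$ to the Euler characteristic of its link, which is a sphere or empty.

In either case, suppose that $w=D\psi+\partial\tau$ with $\tau$ PE. The fixed set of the rotation is a subcomplex of the symmetric tiling, and all patches of that tiling occur in $\mf T$. So for arbitrarily large $i$ there are a $k$-simplex $c$ of $\mf T$ and an element $g\in\Gamma^i_c$ of order $p$ whose fixed set has dimension $k$. Let $s$ be a $k$-flag ending in $c$, with $i$ so large that $\tau$ is $g$-invariant on the flags containing $s$.

Then $D\psi(s)=0$, since $c$ is not a tile. The $(k+1)$-flags containing $s$ are obtained by appending a simplex $c'\succ c$. No such $c'$ is preserved by $g$, as it would be fixed pointwise. These flags therefore fall into orbits of size $p$, and $\partial\tau(s)=0$. This contradicts $w(s)=1$.

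Finally, let $\mf T$ be periodic, with group of orientation-preserving symmetries $\Lambda$. There are finitely many orbits of tiles, and at most one label-preserving isometry between two given tiles. So for large $i$ every $i$-equivalence lies in $\Lambda$, and PE means $\Lambda$-invariant. Let $p^a>1$ be the largest power of $p$ dividing the order of a vertex stabiliser $\Lambda_v$ of $\mf T_\Delta$. For a PE $0$-chain $\sigma$ put
\[
\phi(\sigma)=\sum_v\frac{p^a}{|\Lambda_v|}\,\sigma(v)\in\F_p,
\]
summing over orbits of vertices and reducing the $p$-integral fractions modulo $p$. Then $\phi\ne0$. It vanishes on the image of $D$, since barycentres of tiles have trivial stabilisers. It also vanishes on boundaries, since the two ends of the orbit of an edge $e$ contribute $\pm p^a/|\Lambda_e|$.
\end{proof}

\subsection{A Folded Tiling of the Line}

For part (b) we arrange that the rotation axes carry no homology modulo $n$. Fix an odd $n\ge3$. Write each non-zero integer as $j=n^lm$ with $n\nmid m$. Put $x(j)=1$ if $m$ is congruent to one of $1,\dots,n-1$ modulo $2n$, and $x(j)=-1$ otherwise. Put $x(0)=1$. Then
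\begin{equation}\label{eq: word}
x(nj)=x(j),\qquad x(-j)=-x(j)\ \ (j\neq0),\qquad x(j+2n^k)=x(j)\ \ (n^k\nmid j).
\end{equation}
Let $\mf L$ be the tiling of $\R$ by the intervals $I_j=[j-\frac12,j+\frac12]$, with an arrow on $I_j$ pointing in the direction $x(j)$. Here and below, an arrow on an edge is recorded by subdividing the edge and labelling its two halves `head' and `tail'.

\begin{lemma}\label{lem: word}
\leavevmode
\begin{enumerate}
\item[(i)] $\mf L$ is repetitive, and contains the mirror image of each of its patches.
\item[(ii)] For each $k$, the residue of $j$ modulo $2n^k$ is determined by the translation class of a patch of bounded radius about $I_j$.
\item[(iii)] No reflection preserves a sufficiently large patch about its fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: word}, the patch formed by the $I_j$ with $|j|<n^k$ recurs at every point of $2n^k+2n^{k+1}\Z$, and its mirror image occurs at $-2n^k$. This gives (i).

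If $n\nmid j$ then $x(j+2nt)$ is independent of $t$. If $j=nj'$ then $x(j+2nt)=x(j'+2t)$ takes both values for $|t|\le n$, since $j'+2t$ meets either both residues $\pm1$ or both residues $\pm2$ modulo $2n$. Thus the multiples of $n$ are recognised by a local rule which is invariant under reflection. The arrow following a multiple of $n$ gives its residue modulo $2n$. As $x(nj)=x(j)$, (ii) follows by induction on $k$.

A reflection preserving a large patch must therefore preserve $n\Z$. It cannot preserve an interval $I_j$, because of the arrow. So its fixed point is midway between two consecutive multiples of $n$. The two arrows meeting there point the same way, which is impossible for a symmetric patch. This gives (iii).
\end{proof}

Let $B_\bullet=C_\bullet(\mf L^1;\Z/n)$. By (i), reflecting patches and chains defines a chain involution $\rho$ of $B_\bullet$. Its invariants $B^\rho_\bullet$ are the chains which are equivariant under all isometries between large patches, with no sign attached to reflections.

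\begin{lemma}\label{lem: acyclic}
The complex $B^\rho_\bullet$ is acyclic.
\end{lemma}

\begin{proof}
A $1$-cycle is a multiple of the fundamental cycle, which $\rho$ negates. As $n$ is odd, $H_1(B^\rho_\bullet)=0$.

Let $\sigma\in B^\rho_0$ be determined at each vertex by the isometry class of the pattern within distance $r$, and choose $k$ with $n^k>2r+1$. Put
\[
J_t=\big[(t-\tfrac12)n^k,(t+\tfrac12)n^k\big].
\]
Let $s_t$ be the sum of $\sigma$ over the vertices of $J_t$, the two endpoints being counted with weight $\frac12$. It depends only on the isometry class of the patch formed by the $I_{tn^k+j}$ with $|j|<n^k$. By \eqref{eq: word}, for $0<|j|<n^k$ the arrow $x(tn^k+j)$ depends only on $j$ and the parity of $t$, and is an odd function of $j$. So two such patches, with $t$ of the same parity, are translates if their central arrows agree and mirror images otherwise. Hence $s_t$ depends only on the parity of $t$, and any $2n$ consecutive terms sum to $n(s_0+s_1)=0$.

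Choose a $1$-chain $\tau$, not assumed to be PE, with $\partial\tau=\sigma$. Orient the edges to the right, and let $\bar\tau(v)$ be the mean of the coefficients of the two edges at a vertex $v$. Adding a multiple of the fundamental cycle, we arrange that $\bar\tau(n^k/2)=0$. The values of $\bar\tau$ at the ends of $J_t$ differ by $s_t$, so $\bar\tau$ vanishes on $n^k/2+2n^{k+1}\Z$. By Lemma \ref{lem: word}(ii) this set is locally determined. Each coefficient of $\tau$ can be computed by summing $\sigma$ from the nearest point of the set on its left, so $\tau$ is PE. Finally, $\frac12(\tau+\rho\tau)\in B^\rho_1$ has boundary $\sigma$.
\end{proof}

\subsection{The Counterexamples}

Call a coloured FLC planar tiling \emph{$n$-dihedral} if the following holds. Up to rotation, its Euclidean hull contains finitely many tilings $\mf P_1,\dots,\mf P_r$ with non-trivial rotational symmetry about the origin, where $r\ge1$. Each has rotational symmetry of order exactly $n$ there, and a mirror line through the origin.

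\begin{exmp}\label{ex: dihedral}
The only Penrose kite and dart tilings with rotational symmetry are the infinite sun and star, and both have fivefold dihedral symmetry \cite[Chapter 10]{GS87}. Cutting the tiles along their axes and subdividing gives a repetitive, aperiodic, $5$-dihedral tiling.

For general odd $n$, let $u_k=e^{2\pi\sqrt{-1}\,k/n}$. Tile the sector between $u_k$ and $u_{k+1}$ by translates of the rhombus they span. Put an arrow on every edge, pointing along the $u_k$ to which it is parallel, and subdivide. The arrows exclude rotational symmetry about the centre of any tile or edge. They also exclude it about any vertex other than the origin: such a vertex has either a single incoming edge, or exactly two which are not collinear. The vertex star of the origin occurs only once, so this tiling is $n$-dihedral with $r=1$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm: necessity}(b)]
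Let $\mf P$ be $n$-dihedral. Let $\mf F$ be a Fibonacci tiling of the line, with a rightward arrow on each tile. Put
\[
\mf M=\mf L\times\mf F^{\,d-3},\qquad \mf T=\mf P\times\mf M.
\]
Label each product cell by the list of the labels and dimensions of its factors. The required tiling is $\mf T_\Delta$. Its hull contains the subdivision of $\mf P_1\times\mf M$, which has $n$-fold symmetry. If $\mf P$ is the Penrose tiling, all factors are repetitive and aperiodic, and hence so is the product.

An equivalence of $\mf T$ preserves the label of each edge, and so the direction of each factor. At high levels it therefore has the form $g_1\times g_2\times t$. Here $g_1$ and $g_2$ are isometries between patches of $\mf P$ and of $\mf L$, which both preserve or both reverse orientation, and $t$ is a translation. Conversely, every such product is an equivalence. If it preserves a cell then $t$ is trivial and, by Lemma \ref{lem: word}(iii), so is $g_2$. Thus, for large $i$ and cells $u$ of $\mf P$ and $e$ of $\mf M$, the group $\Gamma^i_{u\times e}$ is the rotation group $\Gamma^i_u$. It is trivial unless $u$ is a vertex.

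So $\mf T$ has trivial cell isotropy, and Theorem \ref{thm: dagger} applies to $\mf T_\Delta$. By Lemma \ref{lem: subdivision}, it remains to show that $C_\bullet(\mf T^0)/C^\dagger_\bullet(\mf T^0)$ is acyclic.

An ePE chain $\sigma$ of $\mf T$ determines a chain on every tiling of the hull. Let $\Phi_a\sigma$ be its restriction to the subcomplex $\{0\}\times\mf M$ of $\mf P_a\times\mf M$, reduced modulo $n$. The other cofaces of cells of this subcomplex lie in orbits of $n$ under rotation, so $\Phi_a$ is a chain map. Any local reflection of $\mf L$ combines with the mirror of $\mf P_a$ to give an equivalence, so $\Phi_a\sigma$ is $\rho$-invariant. By finite local complexity, PE chains on a product form the tensor product of the PE complexes of the factors. We obtain a chain map
\[
\Phi\colon C_\bullet(\mf T^0)\longrightarrow\bigoplus_{a=1}^r B^\rho_\bullet\otimes C_\bullet(\mf F^1)^{\otimes(d-3)}.
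\]

The map $\Phi$ is surjective. Indeed, an element of the $a$th summand lifts to an integral chain on $\mf M$ with the same equivariance, since no cell is reversed by a symmetry of a large patch. Take $i$ so large that the patches $P_i(0)$ of $\mf P_1,\dots,\mf P_r$ are pairwise inequivalent. Place the lifted chain on $u\times\mf M$ for each vertex $u$ of $\mf P$ whose patch $P_i(u)$ is equivalent to that of $\mf P_a$, and zero elsewhere. The result is an ePE chain mapping to the given element.

The kernel of $\Phi$ is $C^\dagger_\bullet(\mf T^0)$. It contains $C^\dagger_\bullet(\mf T^0)$, because the cells of $\{0\}\times\mf M$ have $n$-fold symmetry at every level. Conversely, let $\sigma$ be $i$-equivariant with $\Phi\sigma=0$. By compactness of the hull of $\mf P$, there is an $i'\ge i$ with the following property: if $\Gamma^{i'}_u$ is non-trivial, then its order divides $n$, and $P_i(u)$ is equivalent to the patch $P_i(0)$ of some $\mf P_a$. For such $u$, each coefficient $\sigma(u\times e)$ is a coefficient on $\{0\}\times\mf M$, and so is divisible by $n$. Hence $\sigma\in C^\dagger_\bullet(\mf T^0)$.

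The groups $C_k(\mf F^1)$ are torsion-free, so by Lemma \ref{lem: acyclic} the target of $\Phi$ is acyclic. Thus $\mf T_\Delta$ satisfies duality over $\Z$, and therefore over every coefficient group.
\end{proof}

\begin{remark}
Replace $\mf L$ by $\mf F$ in this construction. The isotropy groups and their representations are unchanged. The quotient $C_\bullet/C^\dagger_\bullet$ becomes a sum of copies of $C_\bullet(\mf F^1)^{\otimes(d-2)}\otimes\Z/n$, whose top homology is non-zero, so duality over $\Z$ fails. For $d\ge3$, therefore, no condition on the isotropy representations alone can characterise the unmodified duality.
\end{remark}

\end{document}
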